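\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,url}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{clm}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\rf}{\mathrm{rf}}
\newcommand{\lcs}{\mathrm{lcs}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\classP}{\mathtt{P}}
\newcommand{\NP}{\mathtt{NP}}

\begin{document}
\title{Repetition-Free LCS Has No Constant-Factor Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
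The repetition-free longest common subsequence problem (RFLCS) asks for a longest common subsequence of two strings in which no symbol is used twice. It is a basic measure of similarity for genomes with duplicated genes. Adi et al.\ [DAM'10] introduced the problem, proved that it is APX-hard, and gave a $k$-approximation for strings in which every symbol occurs at most $k$ times. Whether a constant ratio is achievable in general has remained open.

In this paper we show that it is not, unless $\classP=\NP$. For every large constant $k$, it is NP-hard to approximate RFLCS within a factor $\Omega(\log k)$ when every symbol occurs at most $k$ times, even if some repetition-free common subsequence contains the entire alphabet. We match this with a $(1+2\log_2k)$-approximation in quasi-polynomial time. Under the Exponential Time Hypothesis we also determine the trade-off between time and ratio. On strings of length $n$, ratio $r$ costs time $2^{n^{\Theta(1/r)}}$ for all $r$ from $2$ up to order $\log n/\log\log n$, and the best ratio achievable in quasi-polynomial time is $\Theta(\log n/\log\log n)$. All our reductions and algorithms are deterministic.
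\end{abstract}

\section{Introduction}

A genome is often modeled as a string whose symbols are gene families. When genes are duplicated, a symbol occurs several times, and it is not clear which copies in two genomes correspond to each other. The \emph{exemplar model} of Sankoff~\cite{San99} resolves this by keeping one representative of each family, chosen so that the genomes become as similar as possible. Adi et al.~\cite{Adi10} combined this principle with the longest common subsequence (LCS). Given two strings $X$ and $Y$, their \emph{repetition-free LCS} problem (RFLCS) asks for a longest common subsequence whose symbols are all distinct. We write $\rf(X,Y)$ for its length. The problem has since been studied from the viewpoints of exact algorithms~\cite{AJL20}, parameterized complexity~\cite{BBDS12}, heuristics~\cite{MP18} and random inputs~\cite{FK16}.

The ordinary LCS of two strings can be found in quadratic time, but forbidding repetitions makes the problem APX-hard~\cite{Adi10}. On the positive side, Adi et al.\ obtained ratio $k$ when each symbol occurs at most $k$ times, and Mincu and Popa~\cite{MP18} obtained ratio $O(\sqrt n)$ for strings of length $n$. RFLCS is also a special case of submodular orienteering. Through this connection it has a logarithmic approximation in quasi-polynomial time~\cite{CP05} and, according to a recent preprint~\cite{GSO26}, in polynomial time. To our knowledge the lower bound has not moved beyond APX-hardness. In particular, it has been open since~\cite{Adi10} whether RFLCS has a constant-factor approximation.

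In this paper we answer this question in the negative.

\begin{theorem}\label{thm:np}
There is an absolute constant $c>0$ such that the following is NP-hard for every sufficiently large constant $k$. Given strings $X,Y$ over an alphabet $\Sigma$, each containing every symbol at most $k$ times, distinguish between
\[
\rf(X,Y)=|\Sigma|\qquad\text{and}\qquad \rf(X,Y)<\frac{|\Sigma|}{c\log k}.
\]
Hence RFLCS has no polynomial-time constant-factor approximation unless $\classP=\NP$.
\end{theorem}

So even when two genomes have a common exemplar containing every gene family, it is hard to find a common exemplar of any constant fraction of the families. Under the Exponential Time Hypothesis (ETH) the gap can grow with $n$.

\begin{theorem}\label{thm:eth}
There is an absolute constant $c>0$ with the following property. Let $r(n)$ be a non-decreasing integer-valued function, computable in time $\poly(n)$, such that $2\le r(n)\le c\log n/\log\log n$ for all large $n$. Assuming ETH, no algorithm with running time $2^{O(n^{c/r(n)})}$ approximates RFLCS within a factor $r(n)$. In particular, assuming ETH, no quasi-polynomial time algorithm has ratio $o(\log n/\log\log n)$.
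\end{theorem}

Both theorems come from a single reduction, in which a depth parameter $h$ controls the size, the number of occurrences and the gap.

\begin{theorem}\label{thm:reduction}
There are an absolute constant $\gamma\in(0,1)$ and a deterministic algorithm that does the following. Given a $3$-CNF formula $\varphi$ on $\nu\ge2$ variables and an integer $h\ge2$, it runs in time $(\nu h)^{O(h)}$ and outputs strings $X,Y$ over an alphabet $\Sigma$, each containing every symbol at most $5^h$ times. If $\varphi$ is satisfiable then $\rf(X,Y)=|\Sigma|$, and otherwise $\rf(X,Y)<|\Sigma|/(\gamma h)$.
\end{theorem}

The next theorem, proved in Appendix~\ref{sec:algorithm}, matches both lower bounds. Its guarantee in terms of $k$ is the new part. The guarantee in terms of $n$ can also be obtained from the recursive greedy algorithm of Chekuri and P\'al~\cite{CP05}.

\begin{theorem}\label{thm:alg}
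Let $2\le b\le n$ be an integer and let $H=\lceil\log_b n\rceil$. On strings of length at most $n$, one of which contains every symbol at most $k$ times, RFLCS can be approximated deterministically within a factor $1+\min\{H,\,2\log k\}$ in time $n^{O(bH)}$.
\end{theorem}

Three choices of $b$ are of interest.
\begin{itemize}
\item For $b=2$ we get ratio $1+2\log k$ in time $n^{O(\log n)}$. Thus the factor $\log k$ in Theorem~\ref{thm:np} has the right order, unless $\NP$ has quasi-polynomial time algorithms.
\item For $b=\lceil\log n\rceil$ we get ratio $O(\log n/\log\log n)$ in quasi-polynomial time. By Theorem~\ref{thm:eth} this is optimal under ETH.
\item For an integer $2\le r\le\log n/\log\log n$ and $b=\lceil n^{1/(r-1)}\rceil$ we get ratio $r$ in time $2^{O(n^{4/r})}$, because $r\log n\le\log^2n\le n^{2/r}$. Thus, under ETH, ratio $r$ costs time $2^{n^{\Theta(1/r)}}$ throughout the range of Theorem~\ref{thm:eth}.
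\end{itemize}

\subsection{Techniques}

We first prove hardness for an intermediate problem. Its input is a family of sets together with two linear orders on the family. The goal is to cover as many elements as possible by a \emph{chain}, that is, a subfamily on which the two orders agree.

Our sets are indexed by the transcripts of $h$ rounds of questions and answers about a formula, and the chains are the families of transcripts that come from one answering strategy. An element of the universe descends through the rounds. In each round it compares the answer to a clause with the answer to one of its variables. If they are consistent, the element continues along exactly one of the two branches. If not, it continues along both branches or along neither, with equal probability. A satisfying assignment therefore covers every element. For a formula that is far from satisfiable, the descent behaves like a critical branching process whose variance is bounded away from zero. Such a process survives $h$ rounds with probability $O(1/h)$.

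This kind of recursion is due to Halperin et al.~\cite{HKKSW07} and Halperin and Krauthgamer~\cite{HK03}, who developed it for the group Steiner tree problem. We give a self-contained version with the features we need: it is deterministic, it requires only a constant PCP gap, and each element lies in at most $5^h$ sets. To keep the universe small, the two branches draw their randomness from the endpoints of an expander edge, as in the generator of Impagliazzo, Nisan and Wigderson~\cite{INW94}.

It remains to turn the set system into two strings. One would like to write each set as a block of symbols, and to list the blocks in the first order in $X$ and in the second order in $Y$. The difficulty is that in RFLCS \emph{any} two equal symbols can be matched. Our sets overlap heavily, so a common subsequence could match the block of one set with the block of another and ignore the two orders.

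To prevent this we use blocks whose pairwise LCS is small. Bhangale, Chakraborty and Kumar~\cite{BCK20} used such blocks to reduce the alphabet size for the LCS of many strings. There, all occurrences of a symbol receive the same block, and different symbols receive distant blocks. We need the opposite arrangement. The occurrences of one element in different sets must use the \emph{same symbols}, so that the repetition constraint counts the element once, and yet they must be distant as strings. So we give each element many private symbols, and let each set list them in its own order. Permutations with small pairwise LCS were constructed by Beame, Blais and Huynh-Ngoc~\cite{BBH09}, and a simple two-dimensional form of their argument suffices here.

\subsection{Related works}

\subsubsection{Results on RFLCS and its variants}
Blin et al.~\cite{BBDS12} showed that RFLCS is fixed-parameter tractable in the length of the solution. Asahiro et al.~\cite{AJL20} gave exact exponential algorithms for the \emph{repetition-bounded} LCS problem, where each symbol has its own quota. The \emph{exemplar} LCS problem~\cite{BDD07} declares some symbols mandatory, and the \emph{doubly-constrained} LCS problem~\cite{BDDP10} combines quotas with required subsequences. Deciding whether $\rf(X,Y)=|\Sigma|$ is the \emph{zero exemplar distance} problem, which is NP-hard even with two occurrences per symbol in each string (see~\cite{Jia10} and the references there). Theorem~\ref{thm:np} is a gap version of this statement for larger numbers of occurrences.

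\subsubsection{Results on covering with paths and trees}
Consider the acyclic graph whose vertices are the pairs $(i,j)$ with $X[i]=Y[j]$, with an arc whenever both coordinates increase. RFLCS asks for a path in this graph that sees as many distinct symbols as possible. This is an instance of submodular orienteering. For that problem Chekuri and P\'al~\cite{CP05} gave a logarithmic approximation in quasi-polynomial time. Polynomial-time algorithms came only recently: ratio $O(n^\delta)$ for every $\delta>0$ by Rohwedder and Zenklusen~\cite{RZ26}, followed by~\cite{Roh26} and by the logarithmic ratio of~\cite{GSO26}.

On the hardness side, Halperin and Krauthgamer~\cite{HK03} proved that group Steiner tree is hard to approximate within $\log^{2-\delta}$ of the number of groups, unless $\NP$ has zero-error randomized quasi-polynomial time algorithms. Chekuri and P\'al deduced $\log^{1-\delta}\mathrm{OPT}$ hardness for submodular orienteering. Grandoni, Laekhanukit and Li~\cite{GLL19} sharpened the bound of~\cite{HK03} under stronger assumptions, including the Projection Games Conjecture. See~\cite{Tight26} for recent work on these Steiner problems, and~\cite{OTW26} for super-constant hardness of orienteering with time windows. Thus super-constant hardness for coverage on general graphs is not new. Those reductions, however, are free to choose the graph and the rewards separately. In RFLCS both are dictated by the two strings, so their lower bounds do not apply to it.

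\section{Preliminaries}\label{sec:prelims}

\paragraph*{Notations:} Logarithms are to base $2$ unless indicated otherwise. We write $|X|$ for the length of a string $X$ and $X[i]$ for its $i$-th symbol. The length of an LCS of $X$ and $Y$ is $\lcs(X,Y)$. The \emph{density} of a subset $U$ of a finite set $\Omega$ is $|U|/|\Omega|$. Input formulas have no repeated clauses, so a $3$-CNF formula on $\nu$ variables has size $\nu^{O(1)}$.

\subsection{Repetition-Free Longest Common Subsequence}
A string is \emph{repetition-free} if its symbols are pairwise distinct.

\begin{problem}[RFLCS]
Given strings $X$ and $Y$, find a repetition-free common subsequence of maximum length $\rf(X,Y)$. We put $n=\max\{|X|,|Y|\}$. An algorithm has \emph{ratio} $r\ge1$ if it always returns a repetition-free common subsequence of length at least $\rf(X,Y)/r$.
\end{problem}

From any common subsequence we can delete all but the first copy of each symbol. Hence $\rf(X,Y)$ is also the largest number of distinct symbols in a common subsequence of $X$ and $Y$.

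\subsection{Exponential Time Hypothesis}
Theorem~\ref{thm:eth} uses the following hypothesis of Impagliazzo and Paturi~\cite{IP01}.

\begin{hypothesis}[ETH]
For some $\delta>0$, satisfiability of $3$-CNF formulas on $\nu$ variables cannot be decided in time $O(2^{\delta\nu})$.
\end{hypothesis}

\subsection{The PCP theorem and expanders}
Our reduction relies on two standard results. The first is the PCP theorem.

\begin{theorem}[\cite{AS98,ALMSS98}]\label{thm:pcp}
There are a constant $\varepsilon\in(0,1)$ and a deterministic polynomial-time algorithm that maps a $3$-CNF formula $\varphi$ to a CNF formula $\psi$, each clause of which has three literals on three distinct variables, with the following property. If $\varphi$ is satisfiable then so is $\psi$. Otherwise every assignment falsifies at least an $\varepsilon$ fraction of the clauses of $\psi$.
\end{theorem}

Throughout the paper $\varepsilon$ is this constant. The second result is obtained by taking a constant-degree expander on $N$ vertices, which can be constructed for every $N$, raising it to a power $O(\log h)$, and applying the expander mixing lemma.

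\begin{theorem}[see~\cite{HLW06} and~{\cite[Section 2]{Din07}}]\label{thm:expander}
Given integers $N\ge1$ and $h\ge2$, one can deterministically construct in time $\poly(N,h)$ a regular multigraph on $N$ vertices, of degree $h^{O(1)}$, with the following property. If $(u,v)$ is a uniformly random directed edge, then $u$ and $v$ are each uniformly distributed, and for all vertex sets $U,U'$ of densities $\alpha,\alpha'$,
\[
\Pr[u\in U\text{ and }v\in U']\ \ge\ \alpha\alpha'-\frac{\sqrt{\alpha\alpha'}}{2h}.
\]
\end{theorem}

\section{Reduction}\label{sec:reduction}
In this section we prove Theorem~\ref{thm:reduction}, and then deduce Theorems~\ref{thm:np} and~\ref{thm:eth}. Fix $\varphi$ and $h$. Let $\psi$ be the formula given by Theorem~\ref{thm:pcp}, and let $m=\nu^{O(1)}$ be its number of clauses. Repeated clauses of $\psi$ are treated as distinct. We may assume that $\psi$ has at most $3m$ variables. We first build a set system with two orders, and then encode it as a pair of strings.

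\paragraph*{From the formula to a set system.}
A \emph{question} is a clause or a variable of $\psi$. An \emph{answer} to a variable is a bit. An \emph{answer} to a clause $C$ is one of the seven assignments to the variables of $C$ that satisfy $C$. A \emph{move} is a pair $(q,a)$, where $a$ is an answer to the question $q$. There are at most $13m$ moves. For $0\le t\le h$ let $W_t$ be the set of all sequences of $t$ moves. We call these sequences \emph{transcripts}.

\begin{definition}[Chain]
Two distinct transcripts in $W_t$ \emph{conflict} if, at the first position where they differ, their moves have the same question. A \emph{chain} is a subset of $W_t$ in which no two transcripts conflict.
\end{definition}

Fix a linear order on the questions and, for each question, a linear order on its answers. Order the moves by question first and by answer second, and let $\prec_1$ be the resulting lexicographic order on $W_h$. Define $\prec_2$ in the same way, with the same order on the questions but with every order on answers reversed.

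\begin{proposition}\label{prop:orders}
A subset of $W_h$ is a chain if and only if $\prec_1$ and $\prec_2$ agree on it.
\end{proposition}
\begin{proof}
Both orders compare two transcripts at the first position where they differ. They agree if the questions there are different. If the questions are equal, then the answers are different, and the two orders disagree.
\end{proof}

A \emph{test} is a triple $(C,z,\beta)$, where $C$ is a clause, $z$ is a variable of $C$, and $\beta\in\{0,1\}$. Let $T$ be the set of all $6m$ tests. We define universes $\Omega_0,\dots,\Omega_h$ and sets $S_w\subseteq\Omega_t$ for $w\in W_t$ by induction on $t$.

The universe $\Omega_0$ is a single point, and the set of the empty transcript is $\Omega_0$. For $t\ge1$, build the graph of Theorem~\ref{thm:expander} on the vertex set $\Omega_{t-1}$, with parameter $h$. Let $E_{t-1}$ be its set of directed edges, parallel edges being distinct, and put
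\[
\Omega_t=T\times E_{t-1}.
\]
Write a transcript $w\in W_t$ as $w=(q,a)\,w'$ with $w'\in W_{t-1}$. Consider an element $\omega=((C,z,\beta),e)$ of $\Omega_t$, where the edge $e$ goes from $\omega'$ to $\omega''$. We put $\omega$ in $S_w$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $q=C$, \ $a(z)=\beta$, \ and $\omega'\in S_{w'}$;
\item[(ii)] $q=z$, \ $a=1-\beta$, \ and $\omega''\in S_{w'}$.
\end{enumerate}
A family $F\subseteq W_t$ \emph{covers} the set $\bigcup_{w\in F}S_w$.

\begin{proposition}\label{prop:frequency}
Each $\omega\in\Omega_t$ belongs to $S_w$ for at most $5^t$ transcripts $w\in W_t$.
\end{proposition}
\begin{proof}
This is clear for $t=0$. For $t\ge1$, at most four first moves are allowed by (i), and one is allowed by (ii). By induction each of them has at most $5^{t-1}$ continuations $w'$.
\end{proof}

\paragraph*{From the set system to two strings.}
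The following lemma supplies the permutations that keep different blocks apart. Its proof is a simplification of that of~\cite[Theorem 2]{BBH09}.

\begin{lemma}\label{lem:permutations}
For every prime $p$ one can construct in time $\poly(p)$ strings $R_s$, $s\in\F_p$, each listing every point of $\F_p^2$ exactly once, such that $\lcs(R_s,R_{s'})\le 2p-1$ for all $s\ne s'$.
\end{lemma}
\begin{proof}
Let $f_s(u,v)=(u+sv)\bmod p$, regarded as an integer in $\{0,\dots,p-1\}$. Let $R_s$ list the points in non-decreasing order of $f_s$, breaking ties arbitrarily. Suppose $s\ne s'$. Along a common subsequence of $R_s$ and $R_{s'}$, both $f_s$ and $f_{s'}$ are non-decreasing. The two values together determine the point, so $f_s+f_{s'}$ is strictly increasing. This sum takes at most $2p-1$ values.
\end{proof}

Let $L=|W_h|$. By Bertrand's postulate there is a prime $p$ with $4hL\le p\le 8hL$. Assign distinct values $s(w)\in\F_p$ to the transcripts $w\in W_h$. Our alphabet is
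\[
\Sigma=\Omega_h\times\F_p^2 .
\]
For $\omega\in\Omega_h$ let $R_s^\omega$ be the string obtained from $R_s$ by replacing each point $x$ with the symbol $(\omega,x)$. For $w\in W_h$, the \emph{block} $B_w$ is the concatenation of the strings $R^\omega_{s(w)}$ over all $\omega\in S_w$, in any order. Thus $B_w$ lists every symbol of $S_w\times\F_p^2$ exactly once. Finally,
\begin{align*}
X&=\text{the concatenation of all blocks $B_w$, $w\in W_h$, in the order $\prec_1$},\\
Y&=\text{the concatenation of all blocks $B_w$, $w\in W_h$, in the order $\prec_2$}.
\end{align*}

\begin{lemma}[Completeness]\label{lem:completeness}
If $\psi$ is satisfiable, then $\rf(X,Y)=|\Sigma|$.
\end{lemma}
\begin{proof}
Fix a satisfying assignment $\sigma$. Call a move \emph{honest} if its answer agrees with $\sigma$, and let $F_t\subseteq W_t$ consist of the transcripts whose moves are all honest. Each question has exactly one honest answer, so $F_t$ is a chain.

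We show by induction that $F_t$ covers $\Omega_t$. This is trivial for $t=0$. Let $\omega=((C,z,\beta),e)\in\Omega_t$, with $e$ going from $\omega'$ to $\omega''$. If $\sigma(z)=\beta$, take the honest move for $C$, followed by some $w'\in F_{t-1}$ with $\omega'\in S_{w'}$. The set of this transcript contains $\omega$ by (i). If $\sigma(z)=1-\beta$, take the honest move for $z$, followed by some $w'\in F_{t-1}$ with $\omega''\in S_{w'}$, and apply (ii).

By Proposition~\ref{prop:orders}, the blocks $B_w$ with $w\in F_h$ appear in the same order in $X$ and in $Y$. Their concatenation is therefore a common subsequence, and it contains every symbol of $\Sigma$.
\end{proof}

The converse direction is the content of the next lemma.

\begin{lemma}[Soundness]\label{lem:soundness}
If every assignment falsifies at least an $\varepsilon$ fraction of the clauses of $\psi$, then $\rf(X,Y)<\dfrac{24}{\varepsilon h}\,|\Sigma|$.
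\end{lemma}

\subsection{Proof of Soundness}
Let $Z$ be a repetition-free common subsequence of $X$ and $Y$, and fix an embedding of $Z$ into each of the two strings. A symbol of $Z$ has \emph{type} $(w,\tilde w)$ if it is taken from the block $B_w$ in $X$ and from the block $B_{\tilde w}$ in $Y$. We call it \emph{proper} if $w=\tilde w$, and \emph{stray} otherwise. We bound the two kinds of symbols separately.

\subsubsection{Stray symbols: Different blocks have little in common}

\begin{clm}\label{clm:stray}
Fewer than $|\Sigma|/h$ symbols of $Z$ are stray.
\end{clm}
\begin{proof}
As we read $Z$ from left to right, the first coordinate of the type never decreases in $\prec_1$, and the second never decreases in $\prec_2$. Whenever the type changes, at least one coordinate advances. Hence at most $2L-1$ types occur.

Fix a type $(w,\tilde w)$ with $w\ne\tilde w$, and an element $\omega\in\Omega_h$. The symbols of $Z$ of this type that lie in $\{\omega\}\times\F_p^2$ form a common subsequence of $R^\omega_{s(w)}$ and $R^\omega_{s(\tilde w)}$. Since $s(w)\ne s(\tilde w)$, there are at most $2p-1$ of them by Lemma~\ref{lem:permutations}. Summing over types and elements, the number of stray symbols is at most
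\[
(2L-1)(2p-1)\,|\Omega_h|\ <\ \frac{4L}{p}\cdot p^2|\Omega_h|\ \le\ \frac{|\Sigma|}{h}.\qedhere
\]
\end{proof}

\subsubsection{Proper symbols: Every chain covers few elements}
For $0\le t\le h$ define
\[
P_t=\frac{1}{1+\varepsilon t/12}.
\]

\begin{clm}\label{clm:chain}
Under the assumption of Lemma~\ref{lem:soundness}, for every $0\le t\le h$, every chain $F\subseteq W_t$ covers a subset of $\Omega_t$ of density at most $P_t$.
\end{clm}
\begin{proof}
We use induction on $t$. The case $t=0$ holds because $P_0=1$. Let $1\le t\le h$ and write $P=P_{t-1}$. Note that $1\ge P\ge 1/t\ge 1/h$.

Since $F$ is a chain, all its transcripts that begin with a given question $q$ give the same answer to it. Call this answer $a_q$. If no transcript of $F$ begins with $q$, choose $a_q$ arbitrarily. The set
\[
F_q=\{w'\in W_{t-1} : (q,a_q)\,w'\in F\}
\]
is again a chain, because a conflict in $F_q$ would be a conflict in $F$. Let $U_q\subseteq\Omega_{t-1}$ be the set that $F_q$ covers. By induction $U_q$ has density at most $P$. By the definition of the sets $S_w$, an element $((C,z,\beta),e)$, with $e$ going from $\omega'$ to $\omega''$, is covered by $F$ if and only if
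\begin{equation}\label{eq:covered}
\big(a_C(z)=\beta\ \text{ and }\ \omega'\in U_C\big)\qquad\text{or}\qquad\big(a_z=1-\beta\ \text{ and }\ \omega''\in U_z\big).
\end{equation}
We fix the pair $(C,z)$ and bound the probability of~\eqref{eq:covered} over a uniform bit $\beta$ and an independent uniform edge $e$.

\paragraph*{Case 1: (When $a_C(z)=a_z$)}
For one value of $\beta$, condition~\eqref{eq:covered} says that $\omega'\in U_C$. For the other value it says that $\omega''\in U_z$. Both endpoints of $e$ are uniformly distributed, so the probability is at most $P$.

\paragraph*{Case 2: (When $a_C(z)\ne a_z$)}
If $\beta=a_z$, then both alternatives in~\eqref{eq:covered} fail. If $\beta=a_C(z)$, then~\eqref{eq:covered} says that $\omega'\in U_C$ or $\omega''\in U_z$. Let $\alpha,\alpha'\le P$ be the densities of $U_C$ and $U_z$. By inclusion--exclusion and Theorem~\ref{thm:expander},
\begin{align*}
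\Pr[\omega'\in U_C\text{ or }\omega''\in U_z]
&\le 1-(1-\alpha)(1-\alpha')+\frac{\sqrt{\alpha\alpha'}}{2h}\\
&\le 2P-P^2+\frac{P}{2h}\\
&\le 2P-\frac{P^2}{2}\qquad\qquad\text{(since $1/h\le P$)}.
\end{align*}
Averaging over $\beta$, the probability of~\eqref{eq:covered} is at most $P-P^2/4$.

\medskip
The assignment $z\mapsto a_z$ falsifies at least $\varepsilon m$ clauses. For each such clause $C$ the answer $a_C$ satisfies $C$, so it differs from this assignment on some variable of $C$. Hence at least an $\varepsilon/3$ fraction of the $3m$ pairs $(C,z)$ fall under Case~2. The density of the set covered by $F$ is therefore at most
\[
P-\frac{\varepsilon}{3}\cdot\frac{P^2}{4}
=P\Big(1-\frac{\varepsilon P}{12}\Big)
\le\frac{P}{1+\varepsilon P/12}
=\frac{1}{1/P+\varepsilon/12}
=P_t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:soundness}]
Let $F$ be the set of transcripts $w$ such that $Z$ has a symbol of type $(w,w)$. Let $w,\tilde w\in F$ be distinct, and suppose that a symbol of type $(w,w)$ precedes one of type $(\tilde w,\tilde w)$ in $Z$. Then $w\prec_1\tilde w$ and $w\prec_2\tilde w$. So the two orders agree on $F$, and $F$ is a chain by Proposition~\ref{prop:orders}.

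Every proper symbol lies in $\big(\bigcup_{w\in F}S_w\big)\times\F_p^2$. By Claim~\ref{clm:chain} this set has at most $P_h|\Sigma|$ members. Since $Z$ is repetition-free, it has at most that many proper symbols. Adding the stray symbols from Claim~\ref{clm:stray} gives
\[
|Z|<\Big(\frac{12}{\varepsilon h}+\frac1h\Big)|\Sigma|\le\frac{24}{\varepsilon h}\,|\Sigma|.\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:reduction}:}
Set $\gamma=\varepsilon/24$. The gap follows from Theorem~\ref{thm:pcp} and Lemmas~\ref{lem:completeness} and~\ref{lem:soundness}. In each string, a symbol $(\omega,x)$ occurs once for every $w\in W_h$ with $\omega\in S_w$. By Proposition~\ref{prop:frequency} it occurs at most $5^h$ times. For the size, we have
\[
L\le(13m)^h,\qquad |\Omega_h|\le\big(6m\cdot h^{O(1)}\big)^h,\qquad p\le 8hL,\qquad |X|=|Y|\le L\,p^2|\Omega_h|.
\]
All these quantities are $(\nu h)^{O(h)}$, and the construction takes time polynomial in them. \qed

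\subsection{Consequences of the reduction}

\paragraph{Proof of Theorem~\ref{thm:np}:}
For a constant $k\ge25$, apply Theorem~\ref{thm:reduction} with $h=\lfloor\log_5k\rfloor\ge2$. The reduction runs in polynomial time, and every symbol occurs at most $k$ times in each string. Since $h\ge(\log k)/5$, we can take $c=\gamma/5$. Given any constant $r$, choose $k$ with $c\log k\ge r$. An algorithm with ratio $r$ then separates the two cases, by comparing the length of its output with $|\Sigma|/r$. \qed

\paragraph{Proof of Theorem~\ref{thm:eth}:}
For an integer $2\le r\le\nu$, Theorem~\ref{thm:reduction} with $h=\lceil r/\gamma\rceil$ produces a gap of $r$. It takes at most $\nu^{Kr}$ steps for some absolute integer constant $K\ge1$, and so the strings have length at most $\nu^{Kr}$. Set $c=1/(2K)$.

Let $r(\cdot)$ be as in the statement, and suppose that an algorithm $\mathcal A$ achieves ratio $r(n)$ in time $2^{O(n^{c/r(n)})}$. Choose $n_0\ge4$ such that $2\le r(n)\le c\log n/\log\log n$ for all $n\ge n_0$. The upper bound on $r(n)$ is equivalent to
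\begin{equation}\label{eq:range}
\log n\le n^{c/r(n)}.
\end{equation}

Let $\varphi$ be a $3$-CNF formula on $\nu\ge2n_0$ variables. Let $n$ be the least power of two such that $n\ge n_0$ and $n\ge\nu^{Kr(n)}$. It exists because $n^{1/r(n)}\to\infty$ by~\eqref{eq:range}. As $n\ge\nu\ge2n_0$, minimality and monotonicity give $n/2<\nu^{Kr(n/2)}\le\nu^{Kr(n)}$. Hence $n^{1/r(n)}<2\nu^K$, and by~\eqref{eq:range},
\[
r(n)\le\log n\le n^{c/r(n)}\le2\sqrt\nu\le\nu .
\]
We can therefore run the reduction with $r=r(n)$ and obtain strings of length at most $n$. Pad $X$ to length exactly $n$ with a new symbol that does not occur in $Y$. This does not change $\rf(X,Y)$. Now $\mathcal A$ returns a string of length at least $|\Sigma|/r(n)$ if and only if $\varphi$ is satisfiable, where $\Sigma$ is the alphabet before padding. The total time is $\poly(n)+2^{O(n^{c/r(n)})}=2^{O(\sqrt\nu)}$, which contradicts ETH.

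For the last assertion, suppose that an algorithm has ratio $o(\log n/\log\log n)$ and runs in time $2^{O(\log^An)}$ for an integer $A\ge1$. For large $n$ put $j=\lfloor\log n\rfloor$ and $r(n)=\lfloor cj/(A\log j)\rfloor$, and for small $n$ put $r(n)=2$. This function satisfies our hypotheses, and $n^{c/r(n)}\ge\log^An$ for large $n$. The algorithm eventually has ratio at most $r(n)$, contradicting what we have just proved. \qed

\begin{remark}
A slightly weaker gap holds under a weaker assumption. Take $h=\lceil\log\nu\rceil^A$ in Theorem~\ref{thm:reduction}, for a constant integer $A$. Then the reduction runs in quasi-polynomial time, $\log n=O(\log^{A+1}\nu)$, and the gap is $\Omega((\log n)^{A/(A+1)})$. So for every $\delta>0$, RFLCS has no polynomial-time $(\log n)^{1-\delta}$-approximation unless $\NP\subseteq\mathtt{DTIME}(2^{\poly(\log n)})$.
\end{remark}

\begin{remark}
The lower bounds carry over to the repetition-bounded LCS problem~\cite{AJL20} in which every symbol may be used $t$ times, for any fixed $t\ge1$. Replace each symbol of $X$ and of $Y$ by $t$ consecutive copies of itself. A common subsequence of the new strings still has at most $\rf(X,Y)$ distinct symbols, so the new optimum is exactly $t\cdot\rf(X,Y)$.
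\end{remark}

\section{Conclusion}
We have shown that RFLCS has no constant-factor approximation unless $\classP=\NP$. For quasi-polynomial time, our bounds are tight up to constant factors: the best ratio is $\Theta(\log k)$ for a constant bound $k$ on the number of occurrences, and $\Theta(\log n/\log\log n)$ in general, both under ETH. Two questions about polynomial time remain. First, a factor $\log\log n$ separates Theorem~\ref{thm:eth} from the logarithmic upper bound of~\cite{GSO26}. Second, our $O(\log k)$-approximation takes time $n^{O(\log n)}$, and we do not know whether this ratio can be achieved in polynomial time for constant $k$.

\appendix

\section{A matching approximation algorithm}\label{sec:algorithm}
Here we prove Theorem~\ref{thm:alg}. We unfold all ways of splitting the instance recursively into a tree, solve a linear program on this tree, and round it from the root down. This scheme and its second-moment analysis follow work on Steiner problems~\cite{GKR00,Rot11,GLL19}; a related LP approach to submodular orienteering appears in~\cite{RZ26}. The bound in terms of $k$ comes from a decomposition into heavy and light branches that is chosen separately for each symbol. By symmetry we assume that $X$ contains every symbol at most $k$ times. We also assume that both strings are non-empty.

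\paragraph*{The tree.}
For every interval $I$ of positions of $X$ with $|I|\ge2$, fix a partition into at most $b$ non-empty consecutive intervals, each of length at most $\lceil|I|/b\rceil$. Call them the \emph{pieces} of $I$.

The rooted tree $\calT$ has \emph{task} nodes and \emph{split} nodes. A task is labeled by a pair $(I,J)$, where $I$ is a non-empty interval of positions of $X$ and $J$ is a possibly empty interval of positions of $Y$. Different tasks may have the same label. The root is the task consisting of all positions.
\begin{itemize}
\item Suppose $|I|\ge2$ and $I$ has pieces $I_1,\dots,I_t$, from left to right. Then the task has one child for every partition of $J$ into consecutive, possibly empty, intervals $J_1,\dots,J_t$. This child is a split, and its children are the tasks $(I_1,J_1),\dots,(I_t,J_t)$.
\item Suppose $I=\{i\}$. Then the task is a leaf. It \emph{carries} the symbol $X[i]$ if that symbol occurs in $Y$ at a position in $J$, and carries nothing otherwise.
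\end{itemize}
A path from the root to a leaf contains at most $H$ splits, and a task has at most $(n+1)^{b-1}$ children. So $\calT$ has $n^{O(bH)}$ nodes.

A \emph{selection} chooses one child of every non-leaf task. It \emph{reaches} the root, the chosen child of every reached task, and all children of every reached split. The \emph{value} of a selection is the number of distinct symbols carried by the leaves that it reaches. From left to right, these leaves have increasing positions in $X$ and disjoint increasing intervals in $Y$. So the symbols they carry form a common subsequence, and a selection of value $V$ yields a repetition-free common subsequence of length $V$.

\paragraph*{The linear program.}
There is a variable $z_v\ge0$ for every node $v$, and a variable $y_\ell\ge0$ for every leaf $\ell$ that carries a symbol. For a symbol $a$ and a node $v$, let $y_a(v)$ be the sum of $y_\ell$ over the leaves $\ell$ that carry $a$ and lie in the subtree of $v$. Write $y_a$ for $y_a(\mathrm{root})$. We maximize $\sum_ay_a$ subject to
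\begin{align*}
z_{\mathrm{root}}&=1,\\
z_v&=\textstyle\sum_{s\text{ child of }v}z_s&&\text{for every non-leaf task }v,\\
z_u&=z_s&&\text{for every child $u$ of a split }s,\\
y_a(v)&\le z_v&&\text{for every node $v$ and every symbol }a.
\end{align*}

\begin{clm}\label{clm:lp}
The optimum of the linear program is at least $\rf(X,Y)$.
\end{clm}
\begin{proof}
Embed an optimal solution into $X$ and $Y$. This gives $\rf(X,Y)$ matched pairs $(i,j)$, increasing in both coordinates. Because they are increasing, we can build a selection from the root down so that, at every reached task $(I,J)$, each matched pair with $i\in I$ has $j\in J$. Let $z$ be the indicator of the reached nodes. For each matched pair $(i,j)$, the reached leaf with $I=\{i\}$ carries $X[i]$. Set $y_\ell=1$ on these leaves and $y_\ell=0$ on all others. These leaves carry distinct symbols and all their ancestors are reached, so every constraint holds.
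\end{proof}

\paragraph*{Rounding.}
Take an optimal solution of the linear program. Independently, every non-leaf task $v$ with $z_v>0$ chooses its child $s$ with probability $z_s/z_v$. The other tasks choose arbitrarily. Each node $v$ is then reached with probability $z_v$. In the sums below we omit nodes with $z_v=0$, since all $y$-variables in their subtrees vanish. Put $\rho=\min\{H,\,2\log k\}$.

\begin{clm}\label{clm:round}
For each symbol $a$, some reached leaf carries $a$ with probability at least $y_a/(1+\rho)$.
\end{clm}
\begin{proof}
We may assume $y_a>0$. Let $N$ be the sum of $y_\ell/z_\ell$ over the reached leaves $\ell$ that carry $a$. Then $\E[N]=y_a$.

We now bound $\E[N^2]$. The diagonal terms contribute $\sum_\ell y_\ell^2/z_\ell\le y_a$. Two distinct leaves $\ell,\ell'$ can both be reached only if their lowest common ancestor is a split $s$. In that case they are both reached with probability $z_\ell z_{\ell'}/z_s$. Therefore
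\[
\E[N^2]\le y_a+\sum_{s\text{ split}}Q_s,\qquad\text{where}\quad Q_s=\frac1{z_s}\sum_{u\ne u'}y_a(u)\,y_a(u')
\]
and the inner sum ranges over ordered pairs of distinct children of $s$. We bound $\sum_sQ_s$ in two ways.

First, $Q_s\le y_a(s)^2/z_s\le y_a(s)$. Each leaf lies below at most $H$ splits, so $\sum_sQ_s\le Hy_a$.

Second, for each split choose one child whose interval $I$ contains the most occurrences of $a$ in $X$. Call this child \emph{heavy} and the other children \emph{light}. Every pair of distinct children includes a light one, so
\[
Q_s\ \le\ \frac{2\,y_a(s)}{z_s}\sum_{u\text{ light child of }s}y_a(u)\ \le\ 2\sum_{u\text{ light child of }s}y_a(u).
\]
Follow the path from the root to a leaf that carries $a$. The number of occurrences of $a$ in the current interval $I$ starts at no more than $k$ and ends at $1$. It never increases, and it drops by a factor of at least two at every light node. So the path contains at most $\log k$ light nodes, and $\sum_sQ_s\le2y_a\log k$.

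Hence $\E[N^2]\le(1+\rho)y_a$. By the Cauchy--Schwarz inequality, $\Pr[N>0]\ge\E[N]^2/\E[N^2]\ge y_a/(1+\rho)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:alg}:}
By Claims~\ref{clm:lp} and~\ref{clm:round}, the random selection has expected value at least $\rf(X,Y)/(1+\rho)$. We remove the randomness by the method of conditional expectations. Suppose that the choices at some tasks have been fixed. For each symbol $a$, the probability that no reached leaf carries $a$ can be computed exactly from the leaves up, by taking a product at each split and a weighted average at each task. So we can fix the remaining choices one at a time without decreasing the expected value. Building and solving the linear program, and this rounding, take time polynomial in the size of $\calT$, which is $n^{O(bH)}$. \qed

\end{document}
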